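# A short proof of the equivalence, feet and stabiliser theorems for Buekenhout–Tits unitals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Faulkner and Van de Voorde proved that all Buekenhout–Tits unitals in $\mathrm{PG}(2,q^2)$ are projectively equivalent, found their full collineation group, and determined how lines meet the feet of a point. We give short proofs of all three results. One substitution replaces the enumeration of unitals and cones. The bound of four collinear feet follows by placing the relevant points on two distinct conics.

## 1. The theorem

Let $q=2^n$ with $n=2e+1\ge 3$, and put $F=\mathbb F_q$, $E=\mathbb F_{q^2}$ and $\sigma=2^{e+1}$. Thus $(a^\sigma)^\sigma=a^2$ for $a\in F$. For $x\in E$ write $\bar x=x^q$, $T(x)=x+\bar x$ and $N(x)=x\bar x$. Let $\operatorname{tr}$ be the absolute trace of $F$, so that $\operatorname{tr}(1)=1$. Put
$$f(s,t)=s^{\sigma+2}+st+t^\sigma\qquad(s,t\in F).$$
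A *Tits ovoid* is a projective image of
$$\mathcal T=\{(1,s,t,f(s,t)):s,t\in F\}\cup\{(0,0,0,1)\}\subset \mathrm{PG}(3,q).$$

Write $(x,y)$ for the point $(1,x,y)$ of $\mathrm{PG}(2,q^2)$. Let $\ell_\infty$ be the line at infinity and $P_\infty=(0,0,1)$. Regard $E^2$ as the affine part of $\mathrm{PG}(4,q)$. The points of $\ell_\infty$ then become the lines of a spread of the hyperplane at infinity $\Sigma$.

A cone over a Tits ovoid that meets $\Sigma$ exactly in a spread line defines a unital of $\mathrm{PG}(2,q^2)$ [4], called a *Buekenhout–Tits unital*. Each point of a unital lies on exactly one tangent line. The *feet* of a point $P$ off the unital are the points of the unital whose tangents pass through $P$.

Fix any $\epsilon\in E$ with $T(\epsilon)=1$, and put $\delta=N(\epsilon)$. We identify $(s,t)\in F^2$ with $s+t\epsilon\in E$, so $f$ is also a function on $E$. The cone over $\mathcal T$ gives Ebert's model [6]:
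$$U=\{(x,y)\in E^2: T(y)=f(x)\}\cup\{P_\infty\}.$$

**Theorem** (Faulkner and Van de Voorde [7, Theorems 1–3]).

**(A)** *Every Buekenhout–Tits unital is $\mathrm{PGL}(3,q^2)$-equivalent to $U$.*

**(B)** *If $P\notin U\cup\ell_\infty$, every line contains at most four feet of $P$. For each $k\in\{0,1,2,3,4\}$, there is such a point $P$ and a line containing exactly $k$ of its feet.*

**(C)** *The stabiliser of $U$ in $\mathrm{P\Gamma L}(3,q^2)$ is $G\langle\psi\rangle$, of order $(4e+2)q^2$. Here $G\cong C_4^{\,n}$ is the stabiliser in $\mathrm{PGL}(3,q^2)$ and consists of the maps*
$$g_{u,v}(x,y)=(x+u\epsilon,\ y+u\bar\epsilon x+v+u^\sigma\epsilon)\qquad(u,v\in F).$$
*The collineation $\psi$ has order $16e+8$ and is given by*
$$\psi(x,y)=\bigl(1+\delta^{\sigma/2}\bar\epsilon x^2,\ \ \epsilon+\delta^{\sigma/2}\bar\epsilon x^2+\delta^{\sigma+1}y^2\bigr).$$

By (A), parts (B) and (C) carry over to every Buekenhout–Tits unital.

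### Previous work

Ebert [6] found $G$, computed the tangents and feet, and showed that the feet of $P$ are collinear exactly when $P\in\ell_\infty$. The equivalence problem and the structure of the feet are listed as open in [2]. Feng and Li [8] stated (A) without proof. Aguglia and Montinaro [1] later proved that, in every dimension, the analogous coordinate models for different $\epsilon$ are equivalent. The only proof of the whole theorem known to me is that of [7].

### What is new

The contribution is the proof. It compares with [7] as follows.

| Step | Proof in [7] | Proof here |
|---|---|---|
| Equivalence | Two enumerations, using Ebert's group, the order of the Suzuki group and a characterisation of the classical unital | One substitution |
| At most four feet | Orbit representatives, the fact that plane sections of $\mathcal T$ are translation ovals, and a common-nucleus lemma adapted from [5] | Two conics |
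| Three and four feet | A parametrisation of the oval and root counts for linearised polynomials | The identities that give the second conic, and linear algebra over $\mathbb F_2$ |
| Stabiliser | Ebert's theorem, the enumeration and explicit iteration of $\psi$ | A comparison of four coefficients, which also reproves Ebert's theorem |

No result of [5], [6] or [7] is assumed. Besides Buekenhout's construction, we use two classical facts.

* The set $\mathcal T$ has a unique tangent plane at each of its points, and its stabiliser in $\mathrm{PGL}(4,q)$ is transitive on it (Tits [9]). This is needed only for (A).
* A nonsingular conic meets any other plane curve of degree at most two in at most four points (Bézout).

Three ideas have precedents. Identity (1) below expresses the familiar point stabiliser of the Suzuki group. Applying $\sigma$ to an equation in order to eliminate $\sigma$-th powers is standard, and is done in one variable in [5, 7]. Two conics also bound the collinear feet of Buekenhout–Metz unitals in [3], where both equations are quadratic from the outset.

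## 2. One identity

For $\lambda\in F^*$ and $a\in F$, define an $F$-linear bijection of $E=F^2$ by
$$L_{\lambda,a}(s,t)=(\lambda s,\ \lambda^{\sigma+1}t+\lambda a^\sigma s).$$
If $p=a+b\epsilon$ and $L=L_{\lambda,a}$, then
$$f(p+Lx)=f(p)+T(\bar p\,Lx)+\lambda^{\sigma+2}f(x)\qquad(x\in E).\tag{1}$$
Indeed, $T(\bar p(s+t\epsilon))=at+bs$, and direct expansion gives
$$f(a+s,b+t)=f(a,b)+at+bs+f(s,t+a^\sigma s),\qquad f(\lambda s,\lambda^{\sigma+1}t)=\lambda^{\sigma+2}f(s,t).$$

The function $f$ vanishes only at the origin. This is because $f(0,t)=t^\sigma$ and $f(s,s^{\sigma+1}w)=s^{\sigma+2}(1+w+w^\sigma)$, where the last factor has trace $1$.

The map $\lambda\mapsto\lambda^{\sigma+2}$ permutes $F^*$, since $(\lambda^{\sigma+2})^{\sigma-1}=\lambda^\sigma$. By the scaling rule above, the $q-1$ nonzero level sets of $f$ therefore have equal size. In particular,
$$O=\{(s,t)\in F^2:f(s,t)=1\}$$
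has $q+1$ points.

Finally, if $\theta\in E\setminus F$, then $\{1,\theta\}$ is an $F$-basis of $E$, so
$$\{(\theta+a^\sigma)/\lambda^\sigma:\ a\in F,\ \lambda\in F^*\}=E\setminus F.\tag{2}$$

## 3. Proof of (A)

Take the cone of a Buekenhout–Tits unital. Its vertex lies in $\Sigma$, since otherwise the cone would meet $\Sigma$ in an ovoid. After applying an element of $\mathrm{GL}(2,E)$, we may assume that the vertex is the direction of the vector $(0,1)\in E^2$. The spread line on the cone is then $P_\infty$.

Projection from the vertex is the map $(x,y)\mapsto(x,T(y))\in E\times F$. It sends the cone to a Tits ovoid whose only point at infinity is the vertical direction. By transitivity, some projectivity maps $\mathcal T$ onto this ovoid and sends $(0,0,0,1)$ to that point. It matches the tangent planes at these points, which are the planes at infinity. It is therefore an affine map preserving the vertical direction.

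Hence the affine points $(x,y)$ of the unital are given by
$$x=x_0+s\xi+t\eta,\qquad T(y)=cf(s,t)+h(s,t)\qquad(s,t\in F),\tag{3}$$
where $\xi,\eta$ is an $F$-basis of $E$, $c\in F^*$, and $h$ is $F$-affine.

Substitute $(a,0)+L_{\lambda,a}(s,t)$ for $(s,t)$. By (1), we obtain another description of the form (3), in which $\xi/\eta$ is replaced by $(\xi/\eta+a^\sigma)/\lambda^\sigma$. By (2), we may thus assume that $\xi/\eta=1/\epsilon$, so that $x=x_0+\xi(s+t\epsilon)$.

Every $F$-affine function $E\to F$ has the form $T(dx+r)$ with $d,r\in E$. Write $h$ in this way. The projectivity
$$(x,y)\mapsto\bigl((x+x_0)/\xi,\ (y+dx+r)/c\bigr)$$
now maps the unital onto $U$. ∎

## 4. Proof of (B)

**Lemma 1.** *Let $P\notin U\cup\ell_\infty$. An affine map of $E^2$ over $E$ carries the feet of $P$ bijectively onto*
$$\Phi_\theta=\{(z,N(z)):\ z=s\theta+t,\ (s,t)\in O\}$$
*for some $\theta\in E\setminus F$. The map is invertible, and every $\theta\in E\setminus F$ occurs for some $P$.*

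*Proof.* The tangent at $P_\infty$ is $\ell_\infty$, so all feet of $P$ are affine. The tangent at $(x,y)\in U$ is the line of slope $\bar x$. To see this, apply (1) with $p=x$ and $\lambda=1$: the point $(x+Lw,\ y+\bar x\,Lw)$ of that line lies in $U$ only if $f(w)=0$, that is, only if $w=0$.

Let $P=(p,r)$ with $p=a+b\epsilon$. Since $P\notin U$, we can write $T(r)+f(p)=\lambda^{\sigma+2}$ with $\lambda\in F^*$. Write any $x\in E$ as $p+w$ with $w=L_{\lambda,a}(s,t)$. Then $(x,y)$ is a foot of $P$ exactly when
$$y=r+\bar xw=r+\bar pw+N(w)\qquad\text{and}\qquad T(y)=f(x).$$
Given the first equation, the second reduces to $f(s,t)=1$, by (1) and $T(N(w))=0$. Moreover,
$$w=\eta(s\theta+t),\qquad\text{where }\eta=\lambda^{\sigma+1}\epsilon,\quad \theta=(\epsilon^{-1}+a^\sigma)/\lambda^\sigma.$$
So $(x,y)\mapsto\bigl(w/\eta,\ (y+r+\bar pw)/N(\eta)\bigr)$ is the required map. All pairs $(a,\lambda)$ occur as $P$ varies, so all $\theta$ occur by (2). ∎

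The next lemma is the heart of the proof.

**Lemma 2.** *For $\alpha,\beta\in F$ and $c\in F^*$, let $C$ be the conic*
$$\alpha s^2+st+\beta t^2=c.\tag{4}$$
*Then $|O\cap C|\le4$. Each of the values $3$ and $4$ occurs for a conic with $\operatorname{tr}(\alpha\beta)=1$.*

*Proof.* Let $(s,t)\in O$ and put $\pi=1+st$. The equation of $O$ reads $s^2s^\sigma+t^\sigma=\pi$. Applying $\sigma$ and rearranging gives $s^\sigma(s^2s^\sigma+t^\sigma)=1+t^2$. Thus $\pi s^\sigma=1+t^2$, and then $\pi t^\sigma=\pi^2+s^2(1+t^2)=1+s^2$. So on $O$ we have
$$\pi s^\sigma=(1+t)^2,\qquad \pi t^\sigma=(1+s)^2.\tag{5}$$

*The bound.* Apply $\sigma$ to (4), multiply by $\pi^2$, substitute (5), and take square roots. Every point of $O\cap C$ then satisfies
$$\alpha^{\sigma/2}(1+t)^2+(1+s)(1+t)+\beta^{\sigma/2}(1+s)^2=c^{\sigma/2}(1+st).\tag{6}$$
This equation has degree at most two. Its linear part is $s+t$, so it is not a scalar multiple of (4). The conic $C$ is nonsingular, because the partial derivatives of its homogeneous equation vanish together only at the origin, which is not on $C$. Hence (4) and (6) have at most four common solutions.

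*Three points.* Take $\alpha=\beta=c=1$. Then (6) becomes $(s+t)^2=s+t$, and (4) becomes $st=1+(s+t)^2$. The common solutions are $(1,1)$, $(1,0)$ and $(0,1)$, and all three lie on $O$.

*Four points.* By (5), the only point of $O$ with $s=t$ is $(1,1)$. At each of the other $q$ points, put $d=1/(s+t)$. Adding the equations (5) gives $\pi=d^{\sigma-2}$. The first of them then reads $(sd)^\sigma=(d+td)^2$, and taking traces gives
$$\operatorname{tr}(d)=\operatorname{tr}((s+t)d)=1.$$
Since $d$ determines both $s+t$ and $st$, it belongs to at most two points. There are only $q/2$ elements of trace $1$, so each of them belongs to exactly two points of $O$. At the two points belonging to $d$,
$$\alpha s^2+st+\alpha t^2=1+(\alpha+d^\sigma)/d^2.\tag{7}$$

Choose $\kappa\ne0$ with $\operatorname{tr}(\kappa)=0$, and put $\gamma=\kappa^{\sigma-2}$. Then $\gamma\neq1$: otherwise $\kappa^\sigma=\kappa^2=(\kappa^\sigma)^\sigma$, so $\kappa=\kappa^\sigma=\kappa^2$ and $\kappa=1$. The $\mathbb F_2$-linear forms $\operatorname{tr}(d^2)$ and $\operatorname{tr}(\gamma d^2)$ are therefore nonzero and distinct. So we can choose $d$ with $\operatorname{tr}(d)=1$ and $\operatorname{tr}(\gamma d^2)=0$. Put
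$$\alpha=\beta=d^\sigma+\gamma d^2=(d+\kappa)^\sigma+\gamma(d+\kappa)^2,\qquad c=1+\gamma.$$
Then $\operatorname{tr}(\alpha\beta)=\operatorname{tr}(\alpha)=1$ and $c\ne0$. By (7), the four points belonging to $d$ and $d+\kappa$ lie on $C$. ∎

**Proof of (B).** By Lemma 1, it suffices to intersect $\Phi_\theta$ with lines. There are three cases.

* The line at infinity misses $\Phi_\theta$, and a vertical line meets it at most once.
* On a line $y=mx+r$ with $m\neq0$, a point of $\Phi_\theta$ satisfies $z\bar z=mz+r=\bar m\bar z+\bar r$. Multiplying the last equality by $z$ gives $z(mz+r)=\bar m(mz+r)+\bar rz$. This quadratic in $z$ has at most two roots.
* A horizontal line meeting $\Phi_\theta$ is $y=r$ with $r\in F^*$. The intersection corresponds to the points of $O$ with $N(\theta)s^2+T(\theta)st+t^2=r$. Dividing by $T(\theta)\ne0$ gives an equation (4), so there are at most four such points.

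This proves the bound.

Conversely, suppose $\operatorname{tr}(\alpha\beta)=1$. A root $\theta$ of $\beta X^2+X+\alpha$ lies in $E\setminus F$, and for this $\theta$ the line $y=c/\beta$ gives exactly (4). So $k=3$ and $k=4$ occur, by Lemmas 1 and 2.

The line at infinity gives $k=0$, and a vertical line through a point of $\Phi_\theta$ gives $k=1$. Since $q+1>4$, some two points of $\Phi_\theta$ span a non-horizontal line, and this line gives $k=2$. ∎

## 5. Proof of (C)

We first prove a converse to (1).

**Lemma 3.** *Let $M$ be an $F$-linear bijection of $E$, let $p=a+b\epsilon$, and let $c\in F^*$. If $f(p+Mx)+cf(x)$ is an $F$-affine function of $x$, then $M=L_{\lambda,a}$ and $c=\lambda^{\sigma+2}$ for some $\lambda\in F^*$.*

*Proof.* Write $M(s,t)=(\lambda s+\mu t,\ \nu s+\rho t)$. Since $2<\sigma$ and $\sigma+2<q$, we may compare coefficients of polynomials in $s,t$. The coefficient of $t^{\sigma+2}$ gives $\mu=0$. Those of $s^{\sigma+2}$, $st$ and $s^2$ then give $\lambda^{\sigma+2}=c$, $\lambda\rho=c$ and $\lambda\nu=\lambda^2a^\sigma$. ∎

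Let $\Gamma$ be the stabiliser of $U$ in $\mathrm{P\Gamma L}(3,q^2)$, and let $G=\Gamma\cap\mathrm{PGL}(3,q^2)$. The feet of the point of slope $m$ on $\ell_\infty$ lie on the line $x=\bar m$. By (B), the $q+1$ feet of an affine point off $U$ are not collinear. So $\Gamma$ fixes $\ell_\infty$, and hence $P_\infty$.

Let $x^*$ denote either $x$ or $\bar x$. An element of $\Gamma$ with field automorphism $*$ has the form
$$(x,y)\mapsto(mx^*+p,\ cy^*+dx^*+r),\qquad mc\ne0.$$
If $(x,y)\in U$ then $(x,y+1)\in U$, and comparing their images gives $T(c)=0$, that is, $c\in F$. The condition that the map preserve $U$ is then
$$f(p+mx^*)=cf(x)+T(dx^*+r)\qquad(x\in E).\tag{8}$$
By Lemma 3, the map $x\mapsto mx^*$ equals $L_{\lambda,a}$, where $p=a+b\epsilon$ and $c=\lambda^{\sigma+2}$.

*The group $G$.* Take $x^*=x$. Evaluating $L_{\lambda,a}$ at $\epsilon$ and at $1$ gives $m=\lambda^{\sigma+1}=\lambda+\lambda a^\sigma\epsilon$. Hence $a=0$ and $\lambda=m=c=1$. Write $p=u\epsilon$. By (1), condition (8) holds exactly when $d=u\bar\epsilon$ and $T(r)=u^\sigma$. Thus $G=\{g_{u,v}:u,v\in F\}$.

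Composition gives
$$g_{u,v}\,g_{u',v'}=g_{u+u',\,v+v'+\delta uu'}.$$
So $G$ is abelian of order $q^2$, and $g_{u,v}$ has order $4$ whenever $u\ne0$. The other $q$ elements have order at most $2$. Hence $G\cong C_4^{\,n}$.

*The map $\psi$ preserves $U$.* Put $\zeta=\delta^{\sigma/2}$, so that $\zeta^\sigma=\delta$ and $\zeta^{\sigma+2}=\delta^{\sigma+1}$. For $x=s+t\epsilon$, put
$$w=\zeta\bar\epsilon x^2=\zeta s^2+(\zeta s^2+\zeta\delta t^2)\epsilon=L_{\zeta,1}(s^2,t^2).$$
If $(x,y)\in U$, then (1) with $p=1$ gives
$$f(1+w)=1+T(w)+\delta^{\sigma+1}f(x)^2=T(\epsilon+w+\delta^{\sigma+1}y^2).$$
Thus $\psi\in\Gamma$. Its field automorphism generates $\operatorname{Aut}(E)$, which has order $2n$. Therefore $\Gamma=G\langle\psi\rangle$ and $|\Gamma|=2nq^2=(4e+2)q^2$.

*The order of $\psi$.* The field automorphism of $\psi^n$ is conjugation. So $\psi^n$ acts on first coordinates as $x\mapsto p+Mx$, where $p=a+b\epsilon$ and $Mx=m\bar x=L_{\lambda,a}x$. Since $\psi^{2n}\in G$, we have $M^2=1$, and so $\lambda=1$. Since $M$ is not $E$-linear, we have $M\ne1$, and so $a\neq0$.

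It follows that $\psi^{2n}$ translates first coordinates by $p+Mp=a^{\sigma+1}\epsilon\ne0$. It is therefore an element $g_{u,v}$ with $u\neq0$, and has order $4$. As $\psi$ has order $2n$ modulo $G$, its order is $8n=16e+8$. ∎
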